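\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Explicit destabilizations of amalgamated Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\ge 2$, Schultens and Weidmann glued a Seifert fibered space of Heegaard genus $n+1$ to a knot exterior of Heegaard genus $n$ along their incompressible boundary tori, and proved the following.

(1) The glued manifold has genus at most $n$, which is less than half the sum of the genera of the pieces.

(2) An amalgamation of unstabilized splittings of the pieces is an $n$-fold stabilization of a genus $n$ splitting.

We give a short elementary proof. It exhibits all $n$ stabilizing pairs of disks at once and uses no classification of Heegaard splittings.
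\end{abstract}

\maketitle

\section{Introduction}

Gordon asked whether a connected sum of unstabilized Heegaard splittings must be unstabilized. It must, by work of Bachman \cite{B} and of Qiu and Scharlemann \cite{QS}. The answer changes when the sphere is replaced by an incompressible torus and connected sum by amalgamation. Schultens and Weidmann \cite{SW} showed that an amalgamation of minimal genus splittings can then be destabilized arbitrarily often, and that the genus of the glued manifold can be less than half the sum of the genera of the pieces. See \cite{BD} for a survey and \cite{Sc} for related examples. This note gives a simpler proof of their result, for all the manifolds and splittings in their construction (Theorems~\ref{thm:genus} and~\ref{thm:destab}).

The proof in \cite{SW} has three steps. A lemma on gluing handlebodies along primitive annuli yields a splitting $(V,W)$ of genus $n$. The amalgamated surface is then isotoped, in each of the two pieces, until it can be recognized as a Heegaard surface of one of these handlebodies. Finally the destabilizations are found one at a time, using the theorem of Scharlemann and Thompson \cite{ST} that non-minimal splittings of a handlebody are stabilized. That theorem contains Waldhausen's classification of the splittings of $S^3$.

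The closest later work we know of is due to Derby-Talbot \cite{D1,D2}. He proves in \cite{D1} that a splitting whose handlebodies each meet a separating incompressible torus in $k$ annuli becomes an amalgamation after at most $k$ stabilizations. Applied to $(V,W)$, this gives another route to highly stabilized amalgamations. It needs an inductive ordering of the annuli and a sequence of tube slides, and its statement does not identify the splittings being amalgamated.

Our proof compares spines instead of moving surfaces. The handlebody $V$ is a neighborhood of some solid tori together with a lower tunnel system of the knot. One handlebody of the amalgamation is a neighborhood of the \emph{boundaries} of these solid tori, punctured $n$ times, together with the same tunnels. The stabilizing pairs are then visible: each consists of a meridian disk of a solid torus and a thickened arc of a longitude. Beyond elementary knot theory, we use only the uniqueness of regular neighborhoods and Grushko's theorem.

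The manifolds, the splittings and the rank computation in Theorem~\ref{thm:genus} are those of \cite{SW}. Lemma~\ref{lem:bridge} is standard and corresponds to the isotopy through infinity used there. Lemma~\ref{lem:disks} elaborates the familiar fact that tubing a Heegaard surface to a torus around a core of one handlebody stabilizes it. Tubed tori of this kind appear in \cite{SW}, and stabilizations along spanning arcs of annuli appear in \cite{D1}. What we add is the description by spines and the resulting explicit disks.

\section{Definitions}

We work in the PL category, with compact orientable $3$--manifolds. We write $I=[0,1]$, $N(\cdot)$ for a regular neighborhood, $g(\cdot)$ for Heegaard genus, and $Z\searrow Z'$ if $Z$ collapses to $Z'$. Uniqueness of regular neighborhoods \cite[Chapter 3]{RS} gives the following fact.
\begin{itemize}
\item[$(*)$] \emph{Two compact $3$--dimensional submanifolds of a closed $3$--manifold that collapse to the same polyhedron are ambient isotopic.}
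\end{itemize}
Indeed, adding an outer collar turns each of them into a regular neighborhood of that polyhedron.

\begin{defn}
A \emph{stabilizing pair} for a Heegaard splitting $(X,Y)$ consists of properly embedded disks $E\subset X$ and $D\subset Y$ whose boundaries meet transversely in one point. Moving $N(D)$ from $Y$ to $X$ gives a splitting of genus one less. We say that this \emph{destabilizes} $(X,Y)$, and that $(X,Y)$ is a \emph{stabilization} of the new splitting.
\end{defn}

\begin{defn}\label{def:amalg}
Let $M=M_1\cup_T M_2$, where $T=\partial M_1=\partial M_2$ is a torus. A union $c_i$ of $k_i$ disjoint properly embedded arcs in $M_i$ \emph{determines a Heegaard splitting} of $M_i$, of genus $k_i+1$, if the exterior of $T\cup c_i$ in $M_i$ is a handlebody. Suppose that $c_1$ and $c_2$ both do so and have no common endpoint. The \emph{amalgamation} \cite{S} of the two splittings is the splitting $(X,Y)$ of $M$ with
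\[
X=\overline{M_2-N(c_2)}\cup N(c_1),\qquad Y=\overline{M_1-N(c_1)}\cup N(c_2),
\]
where $N(c_i)$ is taken in $M_i$. Its genus is $k_1+k_2+1$.
\end{defn}

Isotoping $c_1$ in $M_1$ changes $(X,Y)$ only by an isotopy, since in general position the moving endpoints avoid those of $c_2$.

\begin{defn}\label{def:vertical}
Let $M_1$ be Seifert fibered over a disk with $n+1$ cone points. Choose $n$ disjoint arcs that cut the base into disks with one cone point each. Their preimages are annuli $A_1,\dots,A_n$, which cut $M_1$ into $n+1$ solid tori. Let $b_i$ be a spanning arc of $A_i$, and put $b=b_1\cup\dots\cup b_n$. The exterior of $b$ consists of the solid tori joined along $n$ disks, so $b$ determines a splitting of genus $n+1$. It is called \emph{vertical}.
\end{defn}

\begin{defn}
Let $K\subset S^3$ be a knot in bridge position with $n$ maxima, let $M_2$ be its exterior, and let $T=\partial M_2$. A bridge sphere cuts $M_2$ into an upper part $H_+$ and a lower part $H_-$. Each of $T_\pm=T\cap H_\pm$ is a union of $n$ meridional annuli.

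Place the maxima in one level sphere $L$, and choose a tree in $L$ whose vertices are the maxima. It meets $M_2$ in a union $t_+$ of $n-1$ arcs, called an \emph{upper tunnel system}. This system determines a splitting of $M_2$ of genus $n$. A \emph{lower tunnel system} $t_-$ is defined in the same way from the minima.
\end{defn}

\begin{lem}\label{lem:bridge}
$H_+\searrow T_+\cup t_+$ and $H_-\searrow T_-\cup t_-$.
\end{lem}

\begin{proof}
By symmetry we need only treat $H_+$. The region between two bridge spheres is a product in which $K$ is vertical, so we may take the bridge sphere just below $L$. Thicken a disk neighborhood of the tree in $L$ to a box $C$ that stands on the bridge sphere and contains the upper arcs of $K$. The rest of the upper ball is a ball that misses $K$ and meets $C$ in a disk. Hence $H_+\searrow C\cap M_2$.

The box consists of a ball around each maximum, meeting $K$ in an unknotted arc, and a $1$--handle along each edge of the tree. So $C\cap M_2$ is a collar on $T_+$ with $1$--handles attached along $t_+$, and it collapses to $T_+\cup t_+$.
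\end{proof}

\section{One destabilization for each puncture}

The case to keep in mind is a genus one splitting $(V,W)$. A neighborhood of a once punctured copy of $\partial V$ is a genus two handlebody. The thickening of a longitudinal arc of the punctured torus is a disk in this handlebody, and a meridian disk of $V$ meets it once. The next lemma allows several solid tori and several punctures.

\begin{lem}\label{lem:disks}
Let $(V,W)$ and $(X,Y)$ be Heegaard splittings of a closed $3$--manifold. Suppose that
\[
V\searrow R\cup t \qquad\text{and}\qquad X\searrow P\cup t,
\]
where
\begin{itemize}
\item $R$ is a disjoint union of solid tori, and $t$ is a disjoint union of arcs that meet $R$ exactly in their endpoints;
\item $P$ is obtained from $\partial R$ by removing the interiors of $n$ disjoint disks $\delta_1,\dots,\delta_n$ that miss $t$, at least one from each component.
\end{itemize}
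Then $(X,Y)$ has $n$ disjoint stabilizing pairs, and destabilizing along all of them gives $(V,W)$ up to isotopy.
\end{lem}

\begin{proof}
Let $\partial R\times I$ be an outer collar of $R$ in which $t$ is vertical, with $\partial R\times\{0\}=\partial R$. Thicken the rest of $t$ to a union $h$ of $1$--handles attached to $P\times\{1\}$. By $(*)$ we may isotope each of the two splittings so that
\[
V=R\cup(\partial R\times I)\cup h,\qquad X=(P\times I)\cup h.
\]
Then $Y=W\cup R\cup\bigcup_i(\delta_i\times I)$.

Identify each component of $R$ with $D^2\times S^1$ so that the $\delta_i$ on it are small round disks centered on a longitude $\{p\}\times S^1$, and so that the feet of $h$ do not lie over this longitude. This is possible because any two families of equally many disjoint disks in a torus are ambient isotopic.

Every component has a puncture, so the longitudes meet $P$ in exactly $n$ arcs $a_1,\dots,a_n$. Put
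\[
E_i=a_i\times I,\qquad D_i=\text{the meridian disk $D^2\times\{\mathrm{pt}\}$ through the midpoint of $a_i$}.
\]
The $E_i$ are disjoint properly embedded disks in $X$, and the $D_i$ are disjoint properly embedded disks in $Y$. The intersection $D_i\cap E_j=\partial D_i\cap a_j$ is one transverse point if $i=j$ and is empty otherwise. So the $(E_i,D_i)$ are disjoint stabilizing pairs, and we can destabilize along them in turn.

The $D_i$ cut $R$ into $n$ balls, each with exactly one $\delta_j$ on its boundary. Therefore $Y$ cut along the $D_i$ is the union of $W$ and $n$ disjoint balls, each meeting $W$ in a single disk $\delta_j\times\{1\}$. This is isotopic to $W$.
\end{proof}

\section{Destabilizing the amalgamation $n$ times}

We recall the construction of \cite{SW}. Fix $n\ge2$. Let $M_1$ be any Seifert fibered space over a disk with $n+1$ cone points. Let $M_2$ be the exterior of any knot $K$ with bridge number $n$ and tunnel number $n-1$, placed in bridge position with $n$ maxima. Form $M=M_1\cup_T M_2$ by any gluing that takes a fiber to a meridian. Both pieces are irreducible and neither is a solid torus, so $T$ is incompressible in both. We keep the notation of Section~2.

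In \cite{SW} the existence of $K$ is taken from Lustig and Moriah \cite{LM}. The classical count of Fox $3$--colorings suffices. A connected sum of $n-1$ trefoils has a bridge position with $n$ maxima, and it has $3^n$ colorings, that is, homomorphisms from its group to $S_3$ taking meridians to transpositions. These all have the same composition with the sign map, so a given group element has at most three possible images. The group therefore needs at least $n$ generators, and
\[
n\le \operatorname{rank}\pi_1(M_2)\le g(M_2)=(\text{tunnel number})+1\le \text{bridge number}\le n .
\]

\begin{exa}\label{ex:small}
Each annulus $A_i$ separates $M_1$. So the $n+1$ solid tori can be sorted into two families, with unions $R_-$ and $R_+$, such that every $A_i$ has $R_-$ on one side and $R_+$ on the other. Either family may be called $R_-$.

The $2n$ boundary fibers of the $A_i$ cut $T$ into annuli that lie alternately in $R_-$ and $R_+$. Fibers are meridians, so after an isotopy of the gluing map we have $R_\pm\cap T=T_\pm$. Put
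\[
V=R_-\cup H_-,\qquad W=R_+\cup H_+ .
\]
\end{exa}

\begin{lem}\label{lem:small}
$(V,W)$ is a Heegaard splitting of $M$ of genus $n$.
\end{lem}

\begin{proof}
The manifold $V$ is connected, since $H_-$ is connected and meets every component of $R_-$. As $R_-\cap H_-=T_-$, Lemma~\ref{lem:bridge} gives
\begin{equation}\label{eq:V}
V\searrow R_-\cup t_- .
\end{equation}
The right side consists of solid tori and $n-1$ arcs, so it collapses to a graph of Euler characteristic $1-n$. Thus $V$ is a handlebody of genus $n$. The same argument applies to $W$.
\end{proof}

\begin{exa}\label{ex:amalg}
Let $(X,Y)$ be the amalgamation of the vertical splitting of $M_1$ determined by $b$ and the splitting of $M_2$ determined by an upper tunnel system $t_+$. Its genus is $2n$.
\end{exa}

\begin{thm}[Schultens--Weidmann]\label{thm:genus}
We have $g(M_1)=n+1$, $g(M_2)=n$ and $g(M)\le n$. Consequently
\[
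g(M_1)+g(M_2)-g(M)>n \qquad\text{and}\qquad \frac{g(M)}{g(M_1)+g(M_2)}<\frac12 .
\]
The two splittings amalgamated in Example~\ref{ex:amalg} have minimal genus, and so are unstabilized.
\end{thm}

\begin{proof}
Killing the fiber maps $\pi_1(M_1)$ onto a free product of $n+1$ nontrivial cyclic groups, which has rank $n+1$ by Grushko's theorem. So $g(M_1)\ge n+1$, and the vertical splitting attains this bound. The choice of $K$ gives $g(M_2)=n$, and Lemma~\ref{lem:small} gives $g(M)\le n$.
\end{proof}

\begin{thm}[Schultens--Weidmann]\label{thm:destab}
The amalgamation $(X,Y)$ has $n$ disjoint stabilizing pairs, and it is an $n$-fold stabilization of $(V,W)$.
\end{thm}

\begin{proof}
Let $\beta_i$ be a band neighborhood of $b_i$ in $A_i$. Then $\delta_i=\overline{A_i-\beta_i}$ is a disk. Since $\partial R_-=T_-\cup A_1\cup\dots\cup A_n$, the surface
\[
P=T_-\cup\beta_1\cup\dots\cup\beta_n
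\]
is $\partial R_-$ with the interiors of $\delta_1,\dots,\delta_n$ removed. Every component of $\partial R_-$ contains some $\delta_i$, and no $\delta_i$ meets $t_-$.

Push each $b_i$ slightly into $R_-$, and take $N(b_i)$ to be a thin layer on the $R_-$ side of $\beta_i$. Its feet lie in $T_-$, away from the endpoints of $t_+$. Put $Z=\overline{M_1-N(b)}$, so that $Y=Z\cup N(t_+)$.

We have $Z\cap H_+=T_+$, so by Lemma~\ref{lem:bridge} both $Y$ and $Z\cup H_+$ collapse to $Z\cup t_+$. By $(*)$ we may assume that $Y=Z\cup H_+$, and hence that $X=H_-\cup N(b)$. Flatten each layer onto its band and apply Lemma~\ref{lem:bridge} again:
\begin{equation}\label{eq:X}
X\;\searrow\; H_-\cup\beta_1\cup\dots\cup\beta_n\;\searrow\; P\cup t_- .
\end{equation}
By \eqref{eq:V} and \eqref{eq:X}, Lemma~\ref{lem:disks} applies with $R=R_-$ and $t=t_-$, and it gives the theorem.
\end{proof}

\begin{rem}
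In general no further destabilization is possible. Suppose that a prime $p$ divides the orders $p_0,\dots,p_n$ of all the cone points. Killing the meridian of $K$ kills $\pi_1(M_2)$ and maps $\pi_1(M)$ onto
\[
\langle x_0,\dots,x_n\mid x_0^{p_0},\dots,x_n^{p_n},\ x_0\cdots x_n\rangle,
\]
which maps onto $(\mathbb Z/p)^n$. So in this case $g(M)=n$.
\end{rem}

\end{document}
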